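\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Which horocyclic products of trees are Cayley graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horocyclic product $\DL_d(q)$ of $d$ trees of valence $q+1$ is known to be a Cayley graph of a metabelian group when $d\le 1+p^k$ for each prime power $p^k$ in the factorization of $q$. This article concerns the converse. We prove that if $\DL_d(q)$ is a Cayley graph of any group, then $d\le 1+p+\cdots+p^k$ for each such $p^k$. So the known condition is necessary and sufficient when $q$ is squarefree, and $\DL_4(2)$, the smallest case left open, is not a Cayley graph.

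For metabelian groups we show that the known condition is necessary for every $q$. We also use elliptic curves to give vertex-transitive actions with finite stabilizers on some of the graphs we exclude.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 05C25, 20F16.\\
\emph{Key words and phrases:} horocyclic product, Diestel--Leader graph, lamplighter, Cayley graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d,q\ge2$ are integers and $p$ is a prime. We write $p^k\,\|\,q$ when $k\geq 1$ and $p^k$ is the largest power of $p$ dividing $q$. Groups act on the left.

\subsection{Horocyclic products of trees}

Let $T$ be the tree of valence $q+1$. Give its vertices integer heights $h$ so that each vertex has one neighbour whose height is greater by one, its \emph{parent}, and $q$ neighbours whose height is smaller by one, its \emph{children}. The \emph{Diestel--Leader graph} $\DL_d(q)$ has as its vertices the $d$-tuples $(x_1,\dots,x_d)$ of vertices of $T$ with
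\[
h(x_1)+\cdots+h(x_d)=0 .
\]
To cross an edge, one replaces one coordinate by its parent and another coordinate by one of its children.

The first example, $\DL_2(2)$, is a Cayley graph of the lamplighter group $(\Z/2\Z)\wr\Z$. In the notation of Amchislavska and Riley \cite{AR}, whose heights have the opposite sign, $\DL_{n+1}(q)$ is the $1$-skeleton of $\mathcal H_n(R)$ for any ring $R$ with $q$ elements.

\subsection{Generalized lamplighter groups}

For a commutative ring $R$ with unity, let
\[
\Gamma_n(R)=R\left[x,x^{-1},(1+x)^{-1},\dots,(n-1+x)^{-1}\right]\rtimes\Z^n ,
\]
where the basis of $\Z^n$ acts through multiplication by $x,1+x,\dots,n-1+x$. The main theorem of \cite{AR} identifies the $1$-skeleton of $\mathcal H_n(R)$ with a Cayley graph of $\Gamma_n(R)$, under the hypothesis that $2,\dots,n-1$ are invertible in $R$.

The graph depends only on $n$ and the cardinality of $R$. If $R$ is infinite, it can be exchanged for a field of characteristic zero, and so the graph is always a Cayley graph. For finite $R$ the result goes back to Bartholdi, Neuhauser and Woess. They allow $0,\dots,n-1$ to be replaced by any $n$ elements with invertible differences, and taking $R$ to be a product of finite fields gives the following.

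\begin{thm}[{\cite[Section 3]{BNW}}]\label{known}
The graph $\DL_d(q)$ is a Cayley graph of a metabelian group if
\begin{equation}\label{star}\tag{$*$}
d\le 1+p^k\quad\text{whenever } p^k\,\|\,q .
\end{equation}
\end{thm}

\subsection{An obstruction to being a Cayley graph}

One may wonder whether these arithmetic hypotheses only reflect the choice of groups. Stein and Taback \cite{ST}, and Dymarz, Peng and Taback \cite{DPT}, record as open the question of whether the remaining graphs $\DL_d(q)$ are Cayley graphs, and single out $\DL_4(2)$ as the smallest case. Our main theorem is:

\begin{thm}\label{main}
If $\DL_d(q)$ is a Cayley graph, then
\[
d\le 1+p+p^2+\cdots+p^k\quad\text{whenever } p^k\,\|\,q .
\]
\end{thm}

So for each $q$ only finitely many of the graphs $\DL_d(q)$ are Cayley graphs. When $k=1$ the bounds in the two theorems coincide, and we deduce:

\begin{cor}\label{cor}
Suppose that the least of the prime powers $p^k\,\|\,q$ is a prime, or that $d\le5$. Then $\DL_d(q)$ is a Cayley graph if and only if \eqref{star} holds. In particular:
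\begin{enumerate}
\item $\DL_d(2)$ is a Cayley graph if and only if $d\le3$;
\item for squarefree $q$, the $1$-skeleton of $\mathcal H_n(\Z/q\Z)$ is a Cayley graph if and only if $2,\dots,n-1$ are invertible in $\Z/q\Z$.
\end{enumerate}
\end{cor}

(If $d\le5$, then \eqref{star} can only fail for $p^k=2$ or $3$.) Among metabelian groups we have a complete answer for all $d$ and $q$.

\begin{thm}\label{metabelian}
The following are equivalent.
\begin{enumerate}
\item Condition \eqref{star} holds.
\item $\DL_d(q)$ is a Cayley graph of a metabelian group.
\item $\DL_d(q)$ is a Cayley graph of a group which does not permute the $d$ trees.
\end{enumerate}
\end{thm}

A group acts freely and transitively on the vertices of its Cayley graph. Theorem~\ref{main} becomes false if finite stabilizers are allowed:

\begin{prop}\label{elliptic}
If some elliptic curve over $\F_q$ has exactly $d$ rational points, then some group acts on $\DL_d(q)$ transitively on the vertices, with stabilizers of order $q(q-1)$. In particular, $\DL_4(2)$ and $\DL_5(2)$ admit vertex-transitive actions with stabilizers of order two.
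\end{prop}

We expect \eqref{star} to be necessary for all groups and all $q$, but we have not proved this. The undecided cases have $2+p^k\le d\le 1+p+\cdots+p^k$ for some $p^k\,\|\,q$ with $k\ge2$. The first of them are $\DL_6(4)$ and $\DL_7(4)$.

\subsection{The organization of this article}

Section~\ref{background} discusses earlier work, and Section~\ref{actions} sets up notation. In Section~\ref{meta} we prove Theorem~\ref{metabelian}, which displays our counting argument in its simplest form. Section~\ref{consequences} has the lemmas needed when the trees are permuted. In Section~\ref{reduction} we reduce Theorem~\ref{main} to the single value $d=2p^k+1$, and in Section~\ref{extremal} we exclude that value. We prove Proposition~\ref{elliptic} in Section~\ref{curves}.

\section{The background to the question}\label{background}

Horocyclic products of trees of \emph{unequal} valences are not Cayley graphs, because their automorphism groups are not unimodular \cite{BNW}. For two trees they are not even quasi-isometric to Cayley graphs, as was conjectured by Diestel and Leader \cite{DL} and proved by Eskin, Fisher and Whyte \cite{EFW}. Neither kind of obstruction applies to $\DL_d(q)$. Its automorphism group is unimodular, and it is quasi-isometric to $\DL_d(q^j)$, which is a Cayley graph for large $j$ \cite{BNW}.

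Nor is there a shortage of lattices. Cornulier, Fisher and Kashyap \cite{CFK} characterized the cocompact lattices when $d=2$. Recently Caprace and Vast \cite{CV} studied actions of affine $S$-arithmetic groups over global function fields on $\DL_d(q)$, and obtained simply transitive actions from rational function fields. Proposition~\ref{elliptic} enlarges their groups by the translations of an elliptic curve. We know of no earlier proof that any $\DL_d(q)$ fails to be a Cayley graph.

Several of our counts are borrowed from finite geometry. That in Section~\ref{meta}, including the passage to Sylow subgroups, is the standard bound for translation nets; see \cite{BJ,HJ}. Those in Section~\ref{reduction} are relatives of the length bound for near-MDS codes \cite{DoL} and of Rao's bound for orthogonal arrays \cite{Rao}. The first part of Lemma~\ref{abelian} follows Andr\'e's analysis of translation planes \cite{Andre}. Our task is to make such counts apply to an arbitrary simply transitive group.

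Two deep results, the odd order theorem and the classification of finite $2$-transitive groups, are used in Section~\ref{last case}. They serve only to exclude $d=2p^k+1$ when $p$ is odd and $k\ge2$. Corollary~\ref{cor} and Theorem~\ref{metabelian} do not depend on them.

\section{Groups acting on horocyclic products}\label{actions}

\subsection{Positions and levels}

Let $X$ be the set of all $d$-tuples of vertices of $T$. We call its elements \emph{points}. The \emph{position} of $x\in X$ is $(h(x_1),\dots,h(x_d))\in\Z^d$, and $X_\bu$ is the set of points with position $\bu$. The \emph{level} of $\bu$, and of the points of $X_\bu$, is $|\bu|:=u_1+\cdots+u_d$. Thus the vertices of $\DL_d(q)$ are the points of level $0$.

Let $\e_1,\dots,\e_d$ be the standard basis of $\Z^d$. Order $\Z^d$ coordinatewise, and write $\bu\wedge\bv$ for the coordinatewise minimum. If $\bu\le\bv$, then passing to parents takes each point of $X_\bu$ to an \emph{ancestor} in $X_\bv$, and each point of $X_\bv$ has $q^{|\bv|-|\bu|}$ \emph{descendants} in $X_\bu$. We write $x^{(i)}$ for $x$ with its $i$th coordinate replaced by its parent.

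\begin{thm}[{\cite[Theorem 2.7]{BNW}}]
The automorphism group of $\DL_d(q)$ is $\mathcal A\rtimes\mathrm{Sym}(d)$. Here $\mathrm{Sym}(d)$ permutes the coordinates, and $\mathcal A$ consists of the tuples $(g_1,\dots,g_d)$ of automorphisms of $T$ such that $h\circ g_i=h+c_i$ for constants $c_i$ with sum zero.
\end{thm}

So automorphisms act on all of $X$, on the disjoint union of the $d$ trees, and on the set of \emph{indices} $\{1,\dots,d\}$. They act on positions by coordinate permutations composed with translations, and they preserve levels.

\subsection{Simply transitive groups}

From now until the end of Section~\ref{extremal}, $\Gamma$ is a group of automorphisms of $\DL_d(q)$ that acts freely and transitively on the vertices. We fix $p^k\,\|\,q$ and put
\[
m:=p^k .
\]
Let $N$ be the kernel of the action of $\Gamma$ on $\Z^d$, let $\Delta$ be the stabilizer of the position $\bo$, and let $P:=\Delta/N\le\mathrm{Sym}(d)$. Let $L$ be the group of translations of $\Z^d$ induced by elements of $\Gamma$. As $\Gamma$ is transitive on the lattice of positions of level $0$, and $\mathrm{Sym}(d)$ is finite, $L$ has finite index in that lattice.

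\begin{lemma}\label{basic}\
\begin{enumerate}
\item $\Delta$ is simply transitive on $X_\bo$, so $N$ has $|P|$ orbits there.
\item The stabilizer $\Gamma_x$ is finite if $x$ has level at least $0$, and $N_x$ is trivial if $x$ has level at most $0$.
\item A subgroup of $N$ that fixes a point of $X_\bu$ and a point of $X_\bv$ also fixes a point of $X_{\bu\wedge\bv}$.
\item $N$ is transitive on $X_\bz$ whenever $|\bz|$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), $\Gamma_x$ acts freely on the finite non-empty set of descendants of $x$ of level $0$ in the first case, and $N_x$ fixes an ancestor of level $0$ in the second. For (iii), $N$ acts on each tree separately, so we can take each coordinate from whichever of the two fixed points we please.

For (iv), representatives of the finitely many $N$-orbits in $X_\bo$ have a common ancestor, say in $X_{\bz_0}$. So $N$ is transitive on $X_\bz$ for $\bz\ge\bz_0$. As $N$ is normal, the same holds when $\bz\ge\bz_0+\mathbf l$ for some $\mathbf l\in L$. Since $L$ has finite index in level $0$, this covers all $\bz$ of large level.
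\end{proof}

We will pass from a point to its descendants in two ways.

\begin{lemma}\label{descent}
Suppose $x\in X_\bv$ and $\bu\le\bv$.
\begin{enumerate}
\item Each Sylow $p$-subgroup $S$ of $N_x$ contains a Sylow $p$-subgroup $S_\bu$ of $N_y$ for some descendant $y\in X_\bu$ of $x$.
\item If a finite $p$-subgroup $G\le\Gamma$ fixes $x$ and the position $\bu$, then it has a subgroup of index at most $m^{|\bv|-|\bu|}$ that fixes a descendant of $x$ in $X_\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any descendant $y$ we have $N_y\le N_x$. Conjugating a Sylow subgroup of $N_y$ into $S$ gives (i). For (ii), the number of descendants in $X_\bu$ is not divisible by $pm^{|\bv|-|\bu|}$, so some $G$-orbit of them has size at most $m^{|\bv|-|\bu|}$.
\end{proof}

\section{The metabelian case}\label{meta}

\begin{proof}[Proof of Theorem~\ref{metabelian}]
That (i) implies (ii) is Theorem~\ref{known}.

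To see that (ii) implies (iii), suppose $\Gamma$ is metabelian and some $\gamma\in\Gamma$ permutes the indices non-trivially. This permutation moves some vector of $L$. The commutator $u$ of $\gamma$ with an element that translates by this vector is a non-zero translation of $\Z^d$. So on one of the trees $u$ is hyperbolic, with an axis that has one vertex of each height. For $g\in N$, the elements $u$ and $gug^{-1}$ of $[\Gamma,\Gamma]$ commute, and so they have the same axis. Hence $g$ preserves that axis, and fixes it pointwise because it preserves heights. So all the orbits of $N$ on that tree are finite, which contradicts Lemma~\ref{basic}(i).

Now assume (iii). Then $N$ is simply transitive on $X_\bu$ whenever $|\bu|=0$. So if $x$ has level $\ell\ge0$, then $N_x$ is simply transitive on the descendants of $x$ in any one position of level $0$ below it, and $|N_x|=q^\ell$. Take $x\in X_\bv$ with $|\bv|=2$. A Sylow $p$-subgroup $S$ of $N_x$ has order $m^2$. The subgroups $S_{\bv-\e_1},\dots,S_{\bv-\e_d}$ of Lemma~\ref{descent}(i) have order $m$, and they meet pairwise trivially by Lemma~\ref{basic}(ii) and (iii). Therefore $d(m-1)\le m^2-1$, that is, $d\le m+1$.
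\end{proof}

\begin{remark}
In general $P$ need not be trivial. Extend the lamplighter group by the reflection of the street that fixes the base vertex of $\DL_2(2)$ and exchanges the two trees. Map this extension onto $\Z/2\Z$ by counting the lit lamps and adding one for a reflection. The kernel is simply transitive and has $|P|=2$. When $P\neq1$ we no longer know the orders of the groups $N_x$ in advance, and the argument above breaks down.
\end{remark}

\section{Three consequences of simple transitivity}\label{consequences}

\subsection{The orders of the stabilizers}

\begin{lemma}\label{position}
The order of $N_x$ depends only on the position of $x$.
\end{lemma}

\begin{proof}
This is clear in negative levels. We show by induction on $\ell\ge0$ that every $\Gamma$-invariant real function $f$ on the points of level $\ell$ is constant on each $X_\bv$ with $|\bv|=\ell$. The case $\ell=0$ is transitivity. For $\ell\ge1$, the function
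\begin{equation}\label{parents}
y\mapsto f(y^{(1)})+\cdots+f(y^{(d)})
\end{equation}
on level $\ell-1$ is $\Gamma$-invariant, and so is constant on each $X_\bu$ with $|\bu|=\ell-1$.

For $|\bv|=\ell$ and $\bz\ge\bv$, define $f_{\bv,\bz}$ on $X_\bz$ by averaging $f$ over descendants in $X_\bv$. This function is $N$-invariant, so by Lemma~\ref{basic}(iv) it is constant when $|\bz|$ is large. Suppose that not all of the $f_{\bv,\bz}$ are constant. Fix $\bz$ of greatest level such that some $f_{\bv,\bz}$ is non-constant.

Given $\bu\le\bz$ of level $\ell-1$, average \eqref{parents} over the descendants in $X_\bu$ of a point $x\in X_\bz$. If $\bu+\e_i\le\bz$, the $i$th term gives $f_{\bu+\e_i,\bz}(x)$. Otherwise $u_i=z_i$, and it gives $f_{\bu+\e_i,\bz+\e_i}(x^{(i)})$, which is constant by our choice of $\bz$. So, using square brackets for classes of functions on $X_\bz$ modulo constants,
\[
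\sum_{i\,:\,\bu+\e_i\le\bz}[f_{\bu+\e_i,\bz}]=0 .
\]
The left side is the coefficient of $t^{\bz-\bu}$ in the polynomial
\[
(t_1+\cdots+t_d)\sum_{\bv\le\bz,\ |\bv|=\ell}[f_{\bv,\bz}]\,t^{\bz-\bv},
\]
and so this polynomial is zero. But multiplication by $t_1+\cdots+t_d$ is injective on polynomials with coefficients in a vector space. So every $[f_{\bv,\bz}]$ is zero, a contradiction. In particular each $f_{\bv,\bv}$, which is the restriction of $f$ to $X_\bv$, is constant.
\end{proof}

Define $s(\bu)$ to be the order of a Sylow $p$-subgroup of $N_x$ for $x\in X_\bu$. The function $s$ is $\Gamma$-invariant, and equals $1$ in levels at most $0$. By Lemma~\ref{descent},
\begin{equation}\label{step}
s(\bu)\le s(\bu+\e_i)\le m\,s(\bu).
\end{equation}
By Lemma~\ref{basic}(iii), the subgroups in Lemma~\ref{descent}(i) satisfy
\begin{equation}\label{meet}
|S_\bu|=s(\bu)\qquad\text{and}\qquad |S_\bu\cap S_{\bu'}|\le s(\bu\wedge\bu'),
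\end{equation}
and likewise for triple intersections. Also $s$ is unbounded, since Lemma~\ref{basic}(i) and (iv) give $|N_x|=q^{|\bz|}/|P|$ for $x\in X_\bz$ when $\bz\ge\bo$ has large level.

\subsection{Equidistribution}

A $\Gamma$-invariant function on one level of $\Z^d$ is $L$-periodic, and so has a mean value.

\begin{lemma}\label{lists}
Suppose $\ell\ge1$, $|\bu|=\ell-1$ and $|\bv|=\ell+1$. Then the three lists
\[
\big(s(\bu+\e_j)\big)_{j=1}^d,\qquad \big(s(\bv-\e_j)\big)_{j=1}^d,\qquad \big(s(\ell\e_j)\big)_{j=1}^d
\]
are rearrangements of each other. Each value occurs in them in the same proportion as it does on the whole of level $\ell$.
\end{lemma}

\begin{proof}
Take the indicator function of the set of positions of level $\ell$ where $s$ has a given value, and subtract its mean to get a function $f$. We must show that $f$ sums to zero over each of the three lists of positions.

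The function $\bz\mapsto\sum_j f(\bz+\ell\e_j)$ on level $0$ is $\Gamma$-invariant and has mean zero, so it vanishes. This deals with the third list.

Define $(Uf)(\bz)=\sum_jf(\bz+\e_j)$. Then $U^\ell f$ is a function on level $0$, and it vanishes for the same reason. Identify each level with level $0$ by translating along $\e_1$. Then $U$ becomes a convolution operator on a finite abelian group, namely level $0$ modulo $L$. Such an operator is normal, so $U^\ell f=0$ implies that $Uf=0$ and $U^*f=0$. These are the claims for the first and second lists.
\end{proof}

\subsection{Elements of prime order}

\begin{lemma}\label{order p}
If $g\in\Gamma$ has order $p$, and fixes a point of $X$ and an index, then $g\in N$.
\end{lemma}

\begin{proof}
Say $g$ fixes the point $x$ and the index $j$. If $g$ fixes every index, then it acts on $\Z^d$ as a translation with a fixed point, and so $g\in N$. Otherwise it has a $p$-cycle $O$ on the indices. Choose $i\in O$ and a child $c$ of $x_i$. Replacing the coordinates of $x$ in $O$ by $c,gc,\dots,g^{p-1}c$ gives a fixed point whose level is smaller by $p$. Repeat this until the level is negative, and then pass to parents in the $j$th coordinate until it is $0$. Now $g$ fixes a vertex of $\DL_d(q)$, which is impossible.
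\end{proof}

\begin{cor}\label{orbits}
If $\ell\ge1$ and $s(\ell\e_j)=1$, then the size of the $P$-orbit of $j$ is divisible by $m$.
\end{cor}

\begin{proof}
Let $\Delta'$ be the stabilizer of $j$ in $\Delta$. By Lemma~\ref{basic}(i), the size in question is the number of $\Delta'$-orbits on $X_\bo$. Sort these orbits by their images in $X_{\ell\e_j}$. The number mapping to the orbit of $x$ is $q^\ell/|\Delta'_x|$. An element of order $p$ in $\Delta'_x$ would lie in $N_x$ by Lemma~\ref{order p}, and there are none there. So $m$ divides each of these numbers.
\end{proof}

\section{The reduction of Theorem~\ref{main} to the case $d=2m+1$}\label{reduction}

In this section and the next we assume, aiming for a contradiction, that
\begin{equation}\label{big}
d>1+p+\cdots+p^k=m+\frac{m-1}{p-1}.
\end{equation}
In particular $d\ge m+2\geq 4$ and $d\ge pm/(p-1)$. Let $r\ge1$ be the least level on which $s$ is not identically $1$, and let $\Lambda$ be the set of positions of level $r$ where $s>1$.

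\begin{prop}\label{shape}
We have $d=2m+1$. After renumbering the indices, the following hold.
\begin{enumerate}
\item $s=m$ on $\Lambda$, and $s=m^i$ on level $r+i$ for all $i\ge1$.
\item If $|\bv|=r+1$, then $\bv-\e_j\in\Lambda$ for exactly one $j$.
\item $r\e_j\in\Lambda$ if and only if $j=1$.
\item The stabilizer of $r\e_1$ in $\Gamma$ is transitive on the indices.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. Let $a_j:=s(r\e_j)$ and $b_j:=s((r+1)\e_j)$. By Lemma~\ref{lists}, these lists describe levels $r$ and $r+1$. Put
\[
b:=\min_j b_j,\qquad \alpha:=\sum_j(a_j-1),\qquad \beta:=\sum_j\Big(\frac{b_j}{b}-1\Big),
\]
and let $\nu\ge1$ be the number of $j$ with $a_j>1$. Note that $\beta$ is an integer.

\subsection{Counting on level $r+1$}

Take $\bv$ of level $r+1$ with $s(\bv)=b$. By \eqref{meet}, the subgroups $S_{\bv-\e_j}$ meet pairwise trivially. With \eqref{step}, this gives
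\begin{equation}\label{first}
\alpha\le b-1\qquad\text{and}\qquad b\le m\min_ja_j .
\end{equation}
If $a:=\min_ja_j$ were at least $p$, then $d(a-1)\le ma-1$ would contradict \eqref{big}. So $a=1$ and $p\le b\le m$. Put $c:=m/b$.

Now $\nu\le\alpha/(p-1)\le(m-1)/(p-1)$, so $d-\nu>m$ by \eqref{big}. The $d-\nu$ indices with $a_j=1$ form a union of $P$-orbits, so $m$ divides $d-\nu$ by Corollary~\ref{orbits}. Hence
\begin{equation}\label{lower}
d\ge2m+\nu\ge 2m+1.
\end{equation}
This already shows that $\DL_4(2)$ is not a Cayley graph.

\subsection{Counting on level $r+2$}

Suppose $|\bv|=r+2$. Counting the non-identity elements of the subgroups $S_{\bv-\e_j}$ and using \eqref{meet}, we find
\begin{equation}\label{bonferroni}
s(\bv)-1\ \ge\ d(b-1)+b\beta-\sum_{i<j}\big(s(\bv-\e_i-\e_j)-1\big).
\end{equation}
The last sum is at most half of the corresponding sum over all ordered pairs $(i,j)$, so it is at most $d\alpha/2$ by Lemma~\ref{lists}. Since $\alpha\le b-1$, $d\ge pm/(p-1)$ and $b\ge p$, it follows that
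\[
s(\bv)\ >\ \tfrac12d(b-1)+b\beta\ \ge\ \tfrac12bm+b\beta .
\]
But $s(\bv)$ is a power of $p$, and is at most $bm$ by \eqref{step}. So $s(\bv)=bm$ and $\beta<m/2$. In particular at least two of the $b_j$ equal $b$.

We deduce by induction that
\begin{equation}\label{growth}
s(\bv)=bm^{|\bv|-r-1}\qquad\text{whenever }|\bv|\ge r+2 .
\end{equation}
Indeed, if $|\bv|\ge r+3$, then there are $i\ne j$ with $s(\bv-\e_i-\e_j)=bm^{|\bv|-r-3}$. (For $|\bv|=r+3$ this is because two of the $b_j$ equal $b$.) By \eqref{meet} the set $S_{\bv-\e_i}S_{\bv-\e_j}$ then has at least $bm^{|\bv|-r-1}$ elements, and \eqref{step} gives the reverse inequality.

The mean of $s-1$ on level $r$ is $\alpha/d$. So taking the mean of \eqref{bonferroni} over level $r+2$ yields
\begin{equation}\label{second}
d(b-1)+b\beta-\tfrac12(d-1)\alpha\ \le\ bm-1 .
\end{equation}

\subsection{A dual count}

Suppose $|\bu|=r-1$. Take $x$ in position $\bu+\e_1+\cdots+\e_d$ and a Sylow $p$-subgroup $S$ of $N_x$. By \eqref{growth}, $|S|=bm^{d-2}$. For each $i$, Lemma~\ref{descent}(ii) provides an $S$-orbit $C_i$ of children of $x_i$ with $|C_i|\le m$. As $d\geq4$, \eqref{growth} also applies one level below $x$, and shows that $|C_i|=m$.

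Let $V$ be the space of $S$-invariant real functions of mean zero on $C_1\times\cdots\times C_d\subseteq X_\bu$. As $s(\bu)=1$, the action of $S$ on this product is free, so $\dim V=cm-1$. Let $E_i\colon V\to V$ average over the $i$th coordinate. The $E_i$ are commuting projections, and diagonalizing them simultaneously shows that
\[
\dim V\ \ge\ \sum_i\operatorname{rank}E_i-\sum_{i<j}\operatorname{rank}E_iE_j .
\]
The number of $S$-orbits on $\prod_{l\ne i}C_l$ is $1+\operatorname{rank}E_i$, and is at least $m^{d-1}/|S|=c$. The number on $\prod_{l\ne i,j}C_l$ is $1+\operatorname{rank}E_iE_j$. There the stabilizers have order at most $s(\bu+\e_i+\e_j)$, so this number is at most $s(\bu+\e_i+\e_j)/b$. Substituting these bounds and taking the mean over $\bu$ gives
\begin{equation}\label{third}
d(c-1)-\tfrac12(d-1)\beta\ \le\ cm-1 .
\end{equation}

\subsection{Comparing the counts}

By \eqref{first} and \eqref{lower}, the left side of \eqref{second} is at least
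\[
\tfrac12(d+1)(b-1)+b\beta\ \ge\ (m+1)(b-1)+b\beta .
\]
So $\beta\le c-1$, and equality requires $\alpha=b-1$ and $d=2m+1$. If $\beta\le c-2$, then the left side of \eqref{third} is at least
\[
\tfrac12(d+1)(c-1)+\tfrac12(d-1)\ \ge\ (m+1)(c-1)+m\ >\ cm-1,
\]
which is impossible. So $\beta=c-1$, $\alpha=b-1$ and $d=2m+1$. Then $\nu=1$ by \eqref{lower}. Renumber so that $a_1=b$ and all other $a_j$ are $1$. This gives (iii) of Proposition~\ref{shape}, and (ii) follows from Lemma~\ref{lists}.

Given an index $j$, take $g\in\Gamma$ sending the position $r\e_1-r\e_j$ to $\bo$. It sends $r\e_1$ to $r\e_{g(j)}$, which must then be in $\Lambda$. So $g(j)=1$ and $g$ fixes $r\e_1$. This proves (iv).

By (iv), the numbers $s(r\e_1+\e_j)$ are all equal, so $\beta=0$ by Lemma~\ref{lists}. Hence $c=1$ and $b=m$. With \eqref{growth}, this gives (i) and completes the proof of Proposition~\ref{shape}.

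\section{The case $d=2m+1$ of Theorem~\ref{main}}\label{extremal}

We now show that the situation of Proposition~\ref{shape} cannot occur. In it, $P$ fixes the index $1$, and its other orbits have size divisible by $m$ by Corollary~\ref{orbits}. In particular $m$ divides $|P|$.

\subsection{Preliminaries}

\begin{lemma}\label{abelian}
Let $S$ be a Sylow $p$-subgroup of $N_x$, where $x\in X_\bv$.
\begin{enumerate}
\item If $|\bv|=r+2$, then exactly $m+1$ positions $\bu\in\Lambda$ satisfy $\bu\le\bv$. The corresponding subgroups $S_\bu$, which we call the \emph{components} of $S$, meet pairwise trivially and cover $S$. An element of $S$ is in $S_\bu$ if and only if it fixes a point of $X_\bu$.
\item If $|\bv|\ge r+2$, then $S$ is elementary abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|\bv|=r+2$. By Proposition~\ref{shape}(ii), the condition $\bv-\e_j-\e_{j^*}\in\Lambda$ defines an involution $j\mapsto j^*$ of the $2m+1$ indices. It has at least $m+1$ orbits, and these correspond to the positions $\bu$ in (i). The $S_\bu$ have order $m$ and meet pairwise trivially by \eqref{meet}. As $|S|=m^2$, there are exactly $m+1$ of them and they cover $S$. A non-trivial element of $S_{\bu'}$ fixes no point of $X_\bu$ when $\bu\ne\bu'$, by Lemma~\ref{basic}(iii). This proves (i).

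By the last claim in (i), the components are normal in $S$, and so distinct components commute. Any two generate $S$ and there are at least three, so $S$ is abelian. Given $1\neq y\in S$, take $z$ of order $p$ in a component not containing $y$. Then $y$ and $yz$ lie in different components and have the same $p$th power, so $y^p=1$.

Now suppose $|\bv|=r+i$ with $i\ge3$. Write $S_j$ for $S_{\bv-\e_j}$. It has order $m^{i-1}$, and by induction it is elementary abelian. For $j\ne l$ we have $|S_j\cap S_l|\le m^{i-2}$. So equality holds, $S=S_jS_l$, and $S_j\cap S_l$ is central in $S$. Choose $l\notin\{1,2\}$ with $s(\bv-\e_1-\e_2-\e_l)=m^{i-3}$; by Proposition~\ref{shape} at most one $l$ fails this. Then $|S_1\cap S_2\cap S_l|\le m^{i-3}$, and so $S_1=(S_1\cap S_2)(S_1\cap S_l)$ is central. Thus $S=S_1S_2$ is elementary abelian.
\end{proof}

\begin{lemma}\label{lift}
Let $K$ be a $p$-subgroup of $P$ with preimage $\widetilde K$ in $\Delta$. Let $\bu$ be a position of level $r+i$, with $i\ge0$, that is fixed by $K$. Then some point of $X_\bu$ is fixed by a $p$-subgroup $G\le\widetilde K$ of order at least $|K|m^i$. If $i\ge1$, then any such $G$ maps onto $K$ and has $|G\cap N|=m^i$.
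\end{lemma}

\begin{proof}
The group $\widetilde K$ preserves $X_{\bu+\ell\e_1}$, and $N$ is transitive on this set for large $\ell$. So the stabilizer in $\widetilde K$ of one of its points maps onto $K$, and has a Sylow $p$-subgroup of order $|K|m^{i+\ell}$. Apply Lemma~\ref{descent}(ii) to obtain $G$. The final claim holds because $|G\cap N|\le s(\bu)=m^i$.
\end{proof}

\begin{cor}\label{fixed}
If $\sigma\in P$ has order $p$, then every position of level $r$ that it fixes is in $\Lambda$. So $\sigma$ fixes no index other than $1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lift}, an element of $\Delta$ of order $p$ fixes a point in the given position. This element fixes the index $1$, and so is in $N$ by Lemma~\ref{order p}. For the second claim, use Proposition~\ref{shape}(iii).
\end{proof}

\subsection{The cases $p=2$ and $k=1$}

Fix $\sigma\in P$ of order $p$. We will compare the $p$th powers of several of its lifts.

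Let $\bv=(r+p+1)\e_1$. Lemma~\ref{lift}, with $K=\langle\sigma\rangle$, gives a group $G$ of order $pm^{p+1}$ that fixes a point of $X_\bv$. Repeated use of Lemma~\ref{descent}(ii) gives subgroups
\[
G=G_{p+1}\ge G_p\ge\cdots\ge G_1
\]
such that $G_i$ has order at least $pm^i$ and fixes a point in position $(r+i)\e_1$. So $G_i$ maps onto $\langle\sigma\rangle$, and $F_i:=G_i\cap N$ has order $m^i$. By Lemma~\ref{abelian}, $S:=F_{p+1}$ is elementary abelian, and we write it additively.

Choose $g\in G_1$ mapping to $\sigma$, and let $\tau$ be conjugation by $g$ on $S$. It preserves each $F_i$. The elements of $G$ that map to $\sigma$ are the $yg$ with $y\in S$, and
\begin{equation}\label{power}
(yg)^p=g^p+(1+\tau+\cdots+\tau^{p-1})y=g^p+(\tau-1)^{p-1}y .
\end{equation}

By Corollary~\ref{fixed}, $\sigma$ has $2m/p$ cycles $O$ of length $p$. Put $\e_O:=\sum_{j\in O}\e_j$. The position $\bv-\e_O$ has level $r+1$ and is fixed by $\sigma$. By Lemmas~\ref{descent}(ii) and \ref{lift}, some $g_O\in G$ mapping to $\sigma$ fixes a point in that position. By Lemma~\ref{order p},
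\begin{equation}\label{nontrivial}
\text{$g^p$ and all the $g_O^p$ are non-trivial elements of $S$.}
\end{equation}

\emph{Case $p$ odd and $k=1$.} Each $F_i/F_{i-1}$ has order $p$, so $(\tau-1)F_i\subseteq F_{i-1}$ for $2\le i\le p+1$. Hence $(\tau-1)^{p-1}S\subseteq F_2$, and so $g_O^p\in F_2$ by \eqref{power}. Thus $g_O^p$ fixes points in the positions $(r+2)\e_1$ and $\bv-\e_O$. By Lemma~\ref{basic}(iii) it fixes a point in position $(r+2)\e_1-\e_O$. This position has level $r+2-p<r$, so $g_O^p$ is trivial, contrary to \eqref{nontrivial}.

\emph{Case $p=2$.} The $m+1$ elements $g^2$ and $g_O^2$ fix points in the positions $(r+1)\e_1$ and $\bv-\e_O$, respectively. The coordinatewise minimum of any two of these positions has level $r-1$. So these elements are distinct, by \eqref{nontrivial} and Lemma~\ref{basic}(iii). By \eqref{power}, then,
\begin{equation}\label{image}
|(\tau-1)S|\ge m+1 .
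\end{equation}

On the other hand, $\sigma$ fixes the $m+1$ positions $r\e_1$ and $(r+2)\e_1-\e_O$. So they lie in $\Lambda$ and they index the components of $F_2$. By Lemma~\ref{abelian}(i), $\tau$ preserves every component. It also fixes some non-zero $z\in F_2$. If $y\in F_2$ is outside the component of $z$, then $(\tau-1)y=(\tau-1)(y+z)$ lies in two different components, and so is zero. Such $y$ generate $F_2$, so $\tau$ is trivial on $F_2$. Therefore $|(\tau-1)S|\le[S:F_2]=m$, contrary to \eqref{image}.

\subsection{The case $p$ odd and $k\ge2$}\label{last case}

Let $H\le\mathrm{Sym}(d)$ be the image of the stabilizer of $r\e_1$ in $\Gamma$. It is transitive by Proposition~\ref{shape}(iv). An element fixing both $r\e_1$ and the index $1$ fixes $\bo$, so the stabilizer of $1$ in $H$ is $P$. The orbits of $P$ have sizes $1,m,m$ or $1,2m$. We claim that $H$ has a regular elementary abelian normal subgroup.

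Suppose the sizes are $1,m,m$. Then $H$ is primitive, as $m+1$ does not divide $2m+1$. No element of $H$ exchanges two indices, since the orbit of such a pair would form a graph of odd valence $m$ on an odd number of vertices. So $H$ has odd order, and is solvable by \cite{FT}. A minimal normal subgroup is then as claimed.

Otherwise $H$ is $2$-transitive. By the classification of such groups (see \cite[Section~5]{Cameron}), a $2$-transitive group of odd degree $d$ with no regular elementary abelian normal subgroup satisfies one of the following:
\begin{itemize}
\item it contains $\mathrm{Alt}(d)$;
\item $d\in\{11,15,23\}$;
\item $d=1+u+\cdots+u^j$ for some prime power $u$ and some $j\ge1$.
\end{itemize}
The first would put a $p$-cycle in $P$, against Corollary~\ref{fixed}. The second forces $k=1$. In the third, $2p^k$ is the product of the coprime numbers $u$ and $1+\cdots+u^{j-1}$, which forces $u=2$ and $p^k+1=2^j$. This is impossible for $k\geq2$: if $k$ is even then $p^k+1\equiv2\pmod4$, and if $k$ is odd then $(p^k+1)/(p+1)$ is odd and greater than $1$. The claim follows.

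By Corollary~\ref{fixed}, a Sylow $p$-subgroup of $P$ acts freely on the non-identity elements of this normal subgroup. So it is a Frobenius complement, and as $p$ is odd it is cyclic \cite[Theorem~10.3.1]{Gorenstein}. Thus $P$ has an element $\rho$ of order $m$. Put $\sigma:=\rho^{m/p}$.

Apply Lemma~\ref{lift} to $\langle\rho\rangle$ and the position $(r+2)\e_1$. A lift of $\rho$ in $G$ acts on $S:=G\cap N\cong\F_p^{2k}$ by a unipotent map $\tau$. The kernel of $\tau^{m/p}-1=(\tau-1)^{m/p}$ has dimension at least $\min(p^{k-1},2k)$, which exceeds $k$. So it meets every component of $S$ non-trivially. By Lemma~\ref{abelian}(i), $\tau^{m/p}$ sends each component $S_\bu$ to $S_{\sigma\bu}$. Hence $\sigma$ fixes each of the positions $(r+2)\e_1-\e_j-\e_{j^*}$ that index the components. So it preserves each set $\{j,j^*\}$ and, having odd order, fixes every index. But $\sigma\ne1$.

This contradiction completes the proof of Theorem~\ref{main}.\qed

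\section{Vertex-transitive actions from elliptic curves}\label{curves}

\begin{proof}[Proof of Proposition~\ref{elliptic}]
Let $E$ be the curve, let $k(E)$ be its function field, and let $v_1,\dots,v_d$ be the valuations at its rational points. For the $i$th tree, take the vertices of height $j$ to be the additive cosets of $\{f\in k(E)\mid v_i(f)\ge-j\}$, with each coset contained in its parent. Positions are then the divisors supported on $E(\F_q)$, and level is degree. Shifting the heights in one tree identifies the points of level $1$ with the vertices of $\DL_d(q)$.

Let $\mathcal O$ be the ring of functions whose poles lie in $E(\F_q)$. The group
\[
\mathcal O\rtimes\big(\mathcal O^\times\rtimes E(\F_q)\big)
\]
acts on $k(E)$ by additions, multiplications, and translations of the curve. So it acts on $X$, preserving ancestry and levels.

Every divisor $\bu$ of degree $1$ is linearly equivalent to a unique rational point. If $\bu$ is supported on $E(\F_q)$, then the function realizing this equivalence is in $\mathcal O^\times$. So $\mathcal O^\times\rtimes E(\F_q)$ is transitive on the positions of level $1$, with stabilizers $\F_q^\times$. The orbits of $\mathcal O$ on $X_\bu$ are the elements of $H^1(E,\bu)$, and its stabilizers are $H^0(E,\bu)$. When $|\bu|=1$, these spaces have dimensions $0$ and $1$ by the Riemann--Roch theorem. So the whole group is transitive on level $1$, with stabilizers of order $q(q-1)$.

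Over $\F_2$, the curves $y^2+xy=x^3+1$ and $y^2+y=x^3+x$ have four and five rational points, respectively.
\end{proof}

\end{document}
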